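\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,fullpage}
\newtheorem{definition}{Definition}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{example}{Example}
\newenvironment{proof}{\paragraph{Proof:}}{\hfill$\Box$\medskip}

\title{Self-Avoiding Euler Tours Under Linear Minimum Degree}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent We study Euler tours that are slow to return to any vertex. A tour is $\ell$-self-avoiding if any $\ell$ or fewer consecutive edges form a path. H\"aggkvist asked for the least minimum degree $d_\ell$ that forces such a tour in a simple Eulerian graph, and Le proved that $d_\ell$ is finite. We obtain three results: (i) $d_\ell=\Theta(\ell)$; (ii) every $20$-edge-connected graph whose minimum degree is at least a suitable constant times $\ell$ decomposes into paths of length $\ell$ and at most one shorter path, so the edge-connectivity needed in the path case of the Bar\'at--Thomassen conjecture is $\Theta(\ell)$; and (iii) a solution of the continuous patrolling game for attack durations up to a constant fraction of the minimum degree, whatever the girth. The constants are absolute but large.
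\end{abstract}

\section{Introduction}

Tours that avoid short cycles were the subject of a conjecture of H\"aggkvist (1989, Problem 3.3), made independently by Kriesell in 2011. It says that for every $\ell$ there is a number $d_\ell$ such that every simple Eulerian graph of minimum degree at least $d_\ell$ has an Euler tour in which every segment of at most $\ell$ edges is a path. H\"aggkvist also asked for the least such number, which is what we mean by $d_\ell$ from now on. Le (2019) proved the conjecture, building on Bensmail et al.\ (2019), without giving an explicit bound. Complete graphs show that $d_\ell\ge\ell-1$. The purpose of this paper is to prove that
\[
d_\ell\le C\ell,\qquad\text{where } C=2^{159}.
\]
This settles the order of growth of $d_\ell$. We do not find its exact value, and we have not tried to reduce $C$.

The method comes from the continuous patrolling games of Alpern et al.\ (2022). Those authors need a tour whose visits to each point are well separated in time. They replace the network by an auxiliary Eulerian one, arrange the passages at each node in pairs, and take an Euler tour that never enters and leaves a node by paired passages. Their pairs forbid the immediate reversal of an arc. We apply the same lemma to an auxiliary multigraph whose edges stand for whole paths, and choose the pairs so that a path can be followed only by one of six specified others. It then suffices to supply a bounded number of suitable paths of length about $\ell$ at each vertex. These use $O(\ell)$ edges per vertex, which is the reason for the linear bound.

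The paper is arranged as follows. Section~\ref{sec:def} derives the form of the pairing lemma that we need (Lemma~\ref{lem:list}). Section~\ref{sec:res} treats a special class of colored graphs, called reservoirs, in which the required paths can be found. Section~\ref{sec:tour} passes to arbitrary Eulerian graphs and proves the bound on $d_\ell$ (Theorem~\ref{thm:main}). It also gives an application to patrolling (Corollary~\ref{cor:patrol}). Section~\ref{sec:paths} removes the assumption of even degrees. It shows that edge-connectivity $20$ and minimum degree $8C\ell$ give a decomposition into paths of length $\ell$ whenever $\ell$ divides the number of edges (Theorem~\ref{thm:paths}). Three of the longer proofs are in the Appendix.

\section{Literature Review}

Sharp results on self-avoiding tours have been confined to special cases. Oksimets proved that $d_3=6$ (see Le, 2019), and complete and complete bipartite graphs were studied by Jimbo et al.\ (1999). Bensmail et al.\ (2019) proved the H\"aggkvist--Kriesell conjecture for $4$-edge-connected graphs, and Le (2019) removed the connectivity assumption.

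These last two papers are the closest to ours. The plan of decomposing the graph into paths and then joining the paths into one tour is theirs. In their decomposition a vertex $v$ is an end of about $\deg(v)/\ell$ paths, and no other vertex lies on more than a fraction $O(1/\ell)$ of those paths. This allows a theorem of Jackson (1993) on forbidden transitions to be applied. Such a decomposition can exist only if the degrees are at least of order $\ell^2$, so a linear bound needs a different construction.

Bar\'at and Thomassen (2006) conjectured that, for every tree, all sufficiently edge-connected graphs with a suitable number of edges decompose into copies of that tree. This was proved for paths by Botler et al.\ (2017) and in general by Bensmail et al.\ (2017). For paths of length $\ell$, Bensmail et al.\ (2019) showed that edge-connectivity $24$ suffices when the minimum degree is large in terms of $\ell$. Klimo\v{s}ov\'a and Thomass\'e (2019) lowered $24$ to the optimal value $3$. None of these papers gives a linear bound. Our Theorem~\ref{thm:paths} improves both hypotheses of Bensmail et al.\ (2019). Compared with Klimo\v{s}ov\'a and Thomass\'e, it needs more connectivity but has the optimal order of degree. We borrow two further devices from Bensmail et al.\ (2019): obtaining sparse spanning trees from a balanced orientation, and correcting parities with a tree of paths.

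For regular graphs, Montgomery et al.\ (2025) decompose almost all the edges into paths whose length is close to the degree. Our paths are shorter by a constant factor, but they cover every edge and the graph need not be regular.

\section{Formal Definitions and General Tools}\label{sec:def}

A \emph{graph} is finite and simple. A \emph{multigraph} may have parallel edges but no loops. Either is \emph{Eulerian} if it is connected and all its degrees are even. A \emph{path} has no repeated vertex, and its \emph{length} is its number of edges. A \emph{decomposition} is a partition of the edges. Throughout, $\ell$ is a positive integer.

\begin{definition}[Self-avoiding walk]
A walk is \textbf{$\ell$-self-avoiding} if each of its segments with at most $\ell$ edges is a path. For a closed walk, segments are taken cyclically.
\end{definition}

\subsection{Tours with Local Transitions}

A \emph{passage} at a vertex $v$ is the end at $v$ of an incident edge. A \emph{transition} of a tour is the pair of passages by which it enters and leaves a vertex on one visit. The next statement is the $4$-regular case of Lemma 3 of Alpern et al.\ (2022). It is also a case of a theorem of Kotzig (1968).

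\begin{lemma}\label{lem:paired}
Suppose the passages at each vertex of a connected $4$-regular multigraph are split into two pairs. Then there is an Euler tour in which none of these pairs is a transition.
\end{lemma}
\begin{proof}
At each vertex there are two other ways to split the passages into pairs. Choosing one of them at every vertex decomposes the multigraph into closed trails. Make the choice with the fewest trails. If there were more than one, two trails would meet at some vertex, and changing the choice there would merge them.
\end{proof}

We shall write the passages at each vertex in a \emph{list}. Two distinct positions of a list are \emph{near} if they are at most $3$ apart. So a position is near at most six others.

\begin{lemma}\label{lem:list}
Suppose the passages at each vertex of an Eulerian multigraph of minimum degree at least $4$ are listed in any order. Then there is an Euler tour in which every transition consists of two near passages.
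\end{lemma}
\begin{proof}
Replace a vertex with list $e_1,\dots,e_{2t}$ by a path $z_1\dots z_{t-1}$ of new edges. Attach $e_{2i}$ and $e_{2i+1}$ to $z_i$. Also attach $e_1$ to $z_1$ and $e_{2t}$ to $z_{t-1}$. Doing this at every vertex gives a connected $4$-regular multigraph. At $z_i$, pair $e_{2i}$ with $e_{2i+1}$ and pair the other two passages.

Take the tour given by Lemma~\ref{lem:paired}. It never uses two new edges in succession. After the new edges are contracted, each transition joins members of two consecutive sets in the sequence
\[
\{e_1\},\ \{e_2,e_3\},\ \dots,\ \{e_{2t-2},e_{2t-1}\},\ \{e_{2t}\}.
\]
Such passages are near.
\end{proof}

\subsection{Decomposing and Selecting Paths}

Lov\'asz (1968) proved that a graph on $n$ vertices decomposes into at most $n/2$ paths and cycles. The following consequence is known; see Buci\'c and Montgomery (2024).

\begin{lemma}\label{lem:lovasz}
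Every graph decomposes into paths of positive length so that each vertex is an end of at most two of them.
\end{lemma}
\begin{proof}
Attach a pendant edge to each vertex of even degree. All degrees are now odd, so in Lov\'asz's decomposition every vertex is an end of a path. By counting, there are no cycles and every vertex is an end of exactly one path. Now delete the pendant edges.
\end{proof}

To select many paths at once we use Theorem 4.5 of Aharoni and Berger (2006). We state it combined with the bound of Meshulam (2003), by which the connectivity parameter $\eta$ of the independence complex of a graph is at least half its total domination number. The case of a partition matroid goes back to Haxell (1995).

\begin{theorem}[Aharoni and Berger]\label{thm:AB}
Let $\Gamma$ be a graph, and consider a matroid of rank $\rho$ on $V(\Gamma)$. Suppose that for every flat $\Phi\ne V(\Gamma)$ and every $Y\subseteq V(\Gamma)-\Phi$ with $|Y|\le 2(\rho-\operatorname{rank}\Phi)$, some vertex outside $\Phi$ has no neighbor in $Y$. Then some base of the matroid is an independent set of $\Gamma$.
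\end{theorem}

\section{Reservoirs}\label{sec:res}

An easy way to keep two paths apart is to take their vertices from different color classes. For this we want a coloring in which every vertex sees every color often. Large minimum degree does not guarantee such a coloring of the whole graph, but it does guarantee one on some subgraph. Fix
\[
K=2^{14},\qquad q=2^{27},\qquad m=2^{52}\ell,\qquad h=192q^3m<2^{141}\ell .
\]
We use $q$ colors, divided into four \emph{groups} of size $q/4$. Only groups $1$, $2$ and $3$ will be named.

\begin{definition}[Reservoir]
A \textbf{reservoir} is a nonempty bipartite graph $H$ with sides $A$ and $B$, together with a coloring of its vertices by the $q$ colors (not necessarily proper) and weights $w(v)\ge m$, such that
\begin{enumerate}
\item each vertex $v$ has between $w(v)$ and $2w(v)$ neighbors of each color, and
\item $w(a)=m$ for all $a\in A$.
\end{enumerate}
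\end{definition}

\begin{lemma}\label{lem:res}
Every graph of minimum degree at least $h$ has a subgraph that can be colored and weighted to form a reservoir.
\end{lemma}

The proof of Lemma~\ref{lem:res} is in the Appendix.

\begin{definition}[Link]
A \textbf{link} is a path in a reservoir, of length $\ell+1$ or $\ell+2$, whose interior vertices all have the same color. This is the \textbf{color} of the link. One end of the link is designated its \textbf{start}. Its \textbf{tail} at either end is the subpath of length $\ell$ beginning at that end.
\end{definition}

Every vertex of a tail except the first is interior to the link. So if two links of different colors in one reservoir have a common end $v$, their tails at $v$ meet only in $v$.

\begin{lemma}\label{lem:links}
Let $H$ be a reservoir, and for each $v\in V(H)$ let $Z_v$ be a set of at most $2^{21}\ell$ vertices. Then $H$ contains a family of edge-disjoint links with the following properties.
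\begin{enumerate}
\item[(i)] For each $g\in\{1,2,3\}$, every vertex of $H$ is the start of $K$ links whose colors lie in group $g$.
\item[(ii)] The interior of a link starting at $v$ avoids $Z_v$.
\item[(iii)] Any two links with a common end have different colors.
\end{enumerate}
\end{lemma}

The proof, which uses Theorem~\ref{thm:AB}, is also in the Appendix.

\section{Tours of Arbitrary Eulerian Graphs}\label{sec:tour}

We prove a statement that allows some parallel edges, so that it also applies to the patrolling game.

\begin{theorem}\label{thm:tech}
Let $M$ be a multigraph with vertex set $V$ and all degrees even. Suppose $M$ decomposes into a spanning tree $T$ and two graphs $G_1$ and $G_2$ on $V$, where $G_1$ has minimum degree at least $2^{157}\ell$. Then $M$ has an $\ell$-self-avoiding Euler tour.
\end{theorem}

We shall decompose $M$ into paths and list the path ends at each vertex, ready for Lemma~\ref{lem:list}. The edges outside the reservoirs are treated first, leaving some positions of the lists vacant. The reservoirs then supply links for those positions.

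\subsection{The Edges Outside the Reservoirs}

Take a maximal family $H_1,\dots,H_r$ of edge-disjoint reservoirs in $G_1$. Each has its own coloring, and they may share vertices. By Lemma~\ref{lem:res}, $r\ge1$. Let $U$ be the union of their vertex sets, let $X=V-U$, and let $G'$ be obtained from $G_1$ by deleting their edges.

By maximality, every subgraph of $G'$ has a vertex of degree less than $h$. So we can order $V$ so that each vertex has fewer than $h$ later neighbors in $G'$. A vertex of $X$ has all its $G_1$-edges in $G'$. Since $2^{157}\ell\ge(3K+2)h$, it has at least $(3K+1)h$ earlier neighbors. Hence the earlier neighbors of the members of any set $S\subseteq X$ number at least $(3K+1)|S|$. By Hall's theorem we can assign $3K+1$ earlier neighbors to each $x\in X$, with no vertex assigned twice. Call one of them the \emph{successor} of $x$.

Each of the other $3K$ vertices assigned to $x$ gives a \emph{stem}. The stem starts at $x$, steps to that vertex, and then follows successors until it is in $U$. Every step goes to an earlier vertex, so a stem is a path. Its \emph{body} is the set of its vertices other than the start. A vertex of a body determines the preceding vertex, and also determines whether that vertex is the start. So different stems have disjoint bodies, and hence no common edge.

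At each $x\in X$, give $K$ of the stems each of the \emph{types} $1$, $2$ and $3$. Give the vertices in the body of a stem the same type as the stem. Other vertices have no type.

Assign each edge of $G'$ outside the stems, and each edge of $G_2$, to a type $g$ held by neither of its ends. Apply Lemma~\ref{lem:lovasz} to the edges assigned to $g$, separately in $G'$ and in $G_2$. Call the resulting paths \emph{residual paths of type $g$}. They contain no vertex of type $g$, and each vertex is an end of at most four of them.

A \emph{strand} is a stem, a residual path or a single edge of $T$. The strands decompose the edges of $M$ outside the reservoirs.

Root $T$ at any vertex. The \emph{items} at a vertex $v$ are the following:
\begin{enumerate}
\item each end at $v$ of a residual path;
\item the last end of a stem, if one finishes at $v$;
\item the end at $v$ of the tree edge to the parent of $v$, if there is a parent;
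\item one block consisting of the ends at $v$ of the tree edges to its children, in any fixed order. This block counts as an item even when it is empty.
\end{enumerate}
There are at most $15$ items. List them in any order, giving each its own three \emph{guard} positions immediately before it and three immediately after it. An entry of an item is then near only entries of the same item and guards of that item.

If $v\in U$, leave the guards vacant for now. There are at most $90$ \emph{vacancies} at $v$, and the last three positions of the list are among them.

If $v\in X$, fill the guards with starts of distinct stems as follows.
\begin{enumerate}
\item[(a)] For an end of a residual path of type $g$, use stems of type $g$.
\item[(b)] For the edge to the parent $p$, use stems whose bodies avoid $p$ and avoid the other children of $p$ whose tree edges are near that of $v$ in the list at $p$.
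\item[(c)] For the block of children, use stems whose bodies avoid the first three and the last three children.
\end{enumerate}
Rule (a) uses at most $24$ stems of each type. Rules (b) and (c) each exclude at most seven stems, because bodies are disjoint. So there are enough stems. Put the starts of the remaining stems from $v$ at the end of the list.

\begin{definition}[Chain]
A \textbf{chain} is a walk that traverses one or more strands in succession, so that the end by which it leaves each strand is near the end by which it enters the next.
\end{definition}

\begin{lemma}\label{lem:chain}
Every chain is a path and consists of at most four strands.
\end{lemma}
\begin{proof}
The last end of a stem is near only vacancies. So a stem can occur in a chain only as the first strand, traversed toward its start, or as the last strand, traversed away from its start. Remove these stems and call what is left the middle.

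An end of a residual path is near only guards, and so is the child end of a tree edge. Hence the middle is a single vertex, a residual path, a tree edge, or two tree edges $vp$ and $pv'$ with $v$ and $v'$ distinct children of $p$. In each case it is a path.

If the middle has an edge, a stem attached to it guards the item concerned, and rules (a)--(c) show that the body of the stem avoids the middle. If the middle is a single vertex, this is automatic. Finally, if two stems are attached, their starts occupy different positions. So they are different stems and have disjoint bodies.
\end{proof}

Call two vacancies \emph{related} if some chain begins near one and ends near the other. By Lemma~\ref{lem:chain}, related vacancies lie at different vertices, and at most $6+6^2+6^3+6^4=1554$ chains begin near a given vacancy. So a vacancy is related to at most $6\cdot1554<10^4$ others.

\subsection{The Edges Inside the Reservoirs}

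The \emph{home} of a vertex of $U$ is the first reservoir that contains it. We process $H_1,\dots,H_r$ in order, and fill the vacancies at a vertex when we reach its home. After a reservoir has been processed, the list at each of its vertices will end with three link ends. The treatment of $H_j$ has four steps.

\paragraph{Step 1: choose the links.}
Define $Z_v$ for $v\in V(H_j)$ as follows. If $H_j$ is not the home of $v$, let $Z_v$ consist of the vertices of the tails at $v$ of the last three entries in its list. If $H_j$ is the home of $v$, let $Z_v$ consist of
\begin{itemize}
\item the first $\ell+1$ vertices (or all, if there are fewer) of each chain that begins near a vacancy at $v$, and
\item the vertices of the tail at the start of each link already placed in a vacancy related to a vacancy at $v$.
\end{itemize}
In both cases $|Z_v|\le90\cdot1554\cdot7(\ell+1)<2^{21}\ell$. Take the links of $H_j$ given by Lemma~\ref{lem:links}.

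\paragraph{Step 2: fill the vacancies.}
Fill the vacancies at vertices with home $H_j$, one at a time, with starts of distinct links of $H_j$. Do this so that related vacancies filled in this step receive different colors. This is possible because the links starting at a vertex have distinct colors and $K>10^4+90$.

\paragraph{Step 3: decompose the rest of $H_j$.}
Assign each edge of $H_j$ outside the links to a group $g\in\{1,2,3\}$ containing the color of neither end. Apply Lemma~\ref{lem:lovasz} to the edges assigned to each $g$. Call the resulting paths \emph{inner paths}.

For each inner path of group $g$, choose twelve links not previously chosen, six starting at each of its ends. We require their colors to be distinct and to lie in group $g$. At any vertex at most $90+12$ links of group $g$ are ever chosen, and at most six others are excluded by color. So the choice can be made greedily.

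\paragraph{Step 4: extend the lists.}
Append the following to the list at each $v\in V(H_j)$, in order:
\begin{enumerate}
\item three starts of links of $H_j$ not chosen in Steps 2 and 3;
\item all the other ends at $v$ of links of $H_j$, except the starts chosen in Steps 2 and 3;
\item each end at $v$ of an inner path, with three of its six chosen starts immediately before it and three immediately after it.
\end{enumerate}
The list now ends with three link ends, as required.

\subsection{The Tour}

\paragraph{Proof of Theorem~\ref{thm:tech}.}
The strands, inner paths and links decompose $M$. Let $M^*$ be the multigraph on $V$ with one edge joining the ends of each of these paths. It contains $T$, so it is connected. Its degrees have the same parities as those of $M$. They are at least $6$, since every list contains the guards of the block of children.

Apply Lemma~\ref{lem:list} to $M^*$ with the lists constructed above, and replace each edge by its path. This gives an Euler tour of $M$.

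Let $W$ be a segment of this tour with at most $\ell$ edges. If $W$ lies in a link, it is a path. Otherwise, since links have more than $\ell$ edges, $W$ lies in a walk consisting of a tail of a link $P$, the walk $R$ from $P$ to the next link $P'$, and a tail of $P'$. Ends of inner paths are near only link ends, so there are three cases.

\emph{Case 1: $R$ is a single vertex $v$.} If $P$ and $P'$ belong to the same reservoir, they have different colors by Lemma~\ref{lem:links}(iii). Otherwise, let $H_j$ be the later of their reservoirs. The two ends are near, so the later one is among the three starts appended first for $H_j$, and the earlier one was then among the last three entries. The tail of the earlier link therefore lies in the set $Z_v$ used for $H_j$, which the interior of the later link avoids. In both situations the tails meet only in $v$, so $W$ is a path.

\emph{Case 2: $R$ is an inner path, of group $g$ say.} Then $P$ and $P'$ are among the twelve links chosen for $R$. Their colors are different and lie in group $g$, while no vertex of $R$ has a color in that group. So the two tails and $R$ together form a path.

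\emph{Case 3: $R$ is a chain.} Then the starts of $P$ and $P'$ fill related vacancies, and $R$ is a path by Lemma~\ref{lem:chain}. If $W$ contains an edge of $P$, it meets $R$ only within the first $\ell+1$ vertices of $R$. By Step 1, the interior of $P$ avoids these vertices. The same applies to $P'$ and the reverse of $R$. It remains to see that the two tails, without their first vertices, are disjoint. This follows from Step 2 if $P$ and $P'$ belong to the same reservoir, and from Step 1 for the later reservoir if they do not. So $W$ is a path.
\hfill$\Box$\medskip

We can now prove the main result. Recall that $C=2^{159}$.

\begin{theorem}\label{thm:main}
Every Eulerian graph $G$ of minimum degree at least $C\ell$ has an $\ell$-self-avoiding Euler tour.
\end{theorem}
\begin{proof}
Orient the edges along any Euler tour. The result is strongly connected, so it has a spanning tree $T$ directed away from a root. This tree uses at most one edge entering each vertex. So $G_1=G-E(T)$ has minimum degree at least $C\ell/2-1\ge2^{157}\ell$. Apply Theorem~\ref{thm:tech} with $G_2$ edgeless.
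\end{proof}

\begin{example}
Let $\ell\ge3$, and let $n$ be the largest odd integer not exceeding $\ell$. The complete graph on $n$ vertices is Eulerian, has degree at least $\ell-2$, and has no path of length $n$. Hence $\ell-1\le d_\ell\le C\ell$.
\end{example}

\begin{corollary}\label{cor:trail}
A connected graph with minimum degree at least $C\ell$ and at most two vertices of odd degree has an $\ell$-self-avoiding Euler trail. Consequently it decomposes into paths of length $\ell$ and at most one shorter path.
\end{corollary}
\begin{proof}
If there are no odd vertices, use Theorem~\ref{thm:main}. Otherwise take two copies of the graph, join each odd vertex to its copy, and apply Theorem~\ref{thm:main} to the result. The tour crosses between the copies exactly twice, so it contains an Euler trail of one copy as a segment. For the last assertion, cut the trail after every $\ell$ edges.
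\end{proof}

In the continuous patrolling game, an Attacker chooses a point of a network and a time interval of length $\alpha$. A Patroller moving at unit speed wins if she visits that point during that interval. For a network of total length $\mu$ without leaves, Alpern et al.\ (2022, Theorem 4) show that the value is $\alpha/\mu$ when $\alpha$ is at most the girth. We can replace the girth by a multiple of the minimum degree.

\begin{corollary}\label{cor:patrol}
Let $Q$ be a network obtained from a connected graph $G$ of minimum degree $\delta$ by giving each edge a length of at least $1$. Then the game on $Q$ has value $\alpha/\mu$ for $0<\alpha\le\delta/C-2$.
\end{corollary}
\begin{proof}
Put $\ell=\lfloor\delta/C\rfloor$ and double every edge of $G$. Apply Theorem~\ref{thm:tech} with the first copy as $G_1$, a spanning tree of the second copy as $T$, and the remaining edges as $G_2$. We obtain a tour of $Q$ of length $2\mu$. At least $\ell-1$ edges lie between the two traversals of any edge, and more than $\ell$ lie between successive visits to any vertex. So every point is visited twice at times separated by at least $\alpha$ modulo $2\mu$. By Theorem 2(ii) of Alpern et al.\ (2022), the existence of such a tour implies that the value is $\alpha/\mu$.
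\end{proof}

\section{Decomposing Graphs into Paths}\label{sec:paths}

To apply Corollary~\ref{cor:trail} to a graph with many odd vertices, we first delete some paths of length $2\ell$ in order to correct the parities. The next lemma provides these paths. An \emph{arborescence} is a spanning tree directed away from its root, but paths may traverse its edges in either direction.

\begin{lemma}\label{lem:forest}
Let $\ell\ge2$. Suppose a graph on $V$ decomposes into nine arborescences with a common root and a graph $J$ on $V$ of minimum degree at least $C\ell$. Then it contains edge-disjoint paths of length $2\ell$ whose pairs of ends are the edges of a forest on $V$ with two components.
\end{lemma}

The proof of Lemma~\ref{lem:forest} is in the Appendix.

\begin{theorem}\label{thm:paths}
Every $20$-edge-connected graph $G$ of minimum degree $\delta\ge8C\ell$ decomposes into paths of length $\ell$ and at most one shorter path.
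\end{theorem}
\begin{proof}
We may assume $\ell\ge2$. By Nash-Williams (1960), $G$ has a $10$-arc-connected orientation in which the indegree and outdegree of each vertex differ by at most one. By Edmonds (1973), a $10$-arc-connected digraph has ten edge-disjoint arborescences $T_0,\dots,T_9$ with a common root.

At least $(\delta-21)/2$ other edges enter each vertex. Divide the other edges entering each vertex as evenly as possible between two graphs $J$ and $J_0$. Both have minimum degree at least $\delta/8\ge C\ell$. Apply Lemma~\ref{lem:forest} to $T_1,\dots,T_9$ and $J$.

Root both components of the resulting forest. Working inward from the leaves, choose a set of forest edges in which each vertex other than the two roots has degree of the same parity as in $G$. Delete the corresponding paths from $G$, and cut each of them into two paths of length $\ell$.

The remaining graph has at most two odd vertices. It contains $T_0$ and $J_0$, so it is connected and has minimum degree at least $C\ell$. Corollary~\ref{cor:trail} completes the decomposition.
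\end{proof}

\begin{corollary}
For $\ell\ge3$, let $c_\ell$ be the least integer such that every $c_\ell$-edge-connected graph whose number of edges is divisible by $\ell$ decomposes into paths of length $\ell$. Then $\ell/2\le c_\ell\le8C\ell$.
\end{corollary}
\begin{proof}
The upper bound follows from Theorem~\ref{thm:paths}. For the lower bound, take the complete bipartite graph with sides of sizes $a=\lceil\ell/2\rceil-1$ and $\ell$. It is $a$-edge-connected, has $a\ell$ edges, and has no path of length $\ell$.
\end{proof}

\section{Conclusions}

We have determined the order of growth of two thresholds. One is the minimum degree that forces an $\ell$-self-avoiding Euler tour. The other is the edge-connectivity that forces a decomposition into paths of length $\ell$. Both are linear in $\ell$. The pairing of passages makes this possible, because it confines every path in a decomposition to a bounded number of possible continuations while still producing a single tour.

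Two questions remain. We do not know the exact value of $d_\ell$, or even whether $d_\ell/\ell$ tends to $1$. Nor do we know whether the number $20$ in Theorem~\ref{thm:paths} can be lowered to $3$ while the degree bound stays linear.

\section*{Appendix}

\paragraph{Proof of Lemma~\ref{lem:res}.}
Let the graph have $n$ vertices. Put each vertex in $B$ independently with probability $p=1/(48q^2)$, and give each vertex of $B$ an independent uniformly random color. Let $A$ consist of the vertices outside $B$ that have at least $2m$ neighbors in $B$ of each color.

The number of neighbors of a given vertex in a given color is binomial with mean at least $hp/q=4m$. By Chebyshev's inequality it is less than $2m$ with probability at most $1/m$. So each vertex lies in $A$ with probability at least $1-p-q/m>1/2$. Since $12q^2|B|$ has mean $n/4$, we can fix an outcome with $|A|>12q^2|B|$.

Keep exactly $2m$ edges from each vertex of $A$ to each color class of $B$, and discard all other edges and all vertices outside $A\cup B$. Now repeatedly delete any vertex of $B$ with degree less than $12q^2m$, and any vertex of $A$ with fewer than $m$ neighbors of some color. The deletions from $B$ remove at most $12q^2m|B|$ edges. Each deleted vertex of $A$ had lost more than $m$ of these edges. So at most $12q^2|B|$ vertices of $A$ are deleted, and some remain. From now on $A$ and $B$ denote the remaining sets. Each $a\in A$ has between $m$ and $2m$ neighbors of each color, and we put $w(a)=m$.

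It remains to color $A$. The theorem of Beck and Fiala (1981) says that if every element lies in at most $t$ sets of a family, then the elements can be split into two parts so that each set $S$ has between $|S|/2-t$ and $|S|/2+t$ elements in each part. Apply it to the neighborhoods of the vertices of $B$, with $t=2qm$. Apply it again within each part, and continue until there are $q$ parts. Use these parts as colors.

The accumulated error is at most $t(1+1/2+\cdots)=4qm$. So the number of neighbors of $b\in B$ in each color is within $4qm$ of $\deg(b)/q\ge12qm$. Put $w(b)=\deg(b)/q-4qm$. Then $w(b)\ge8qm$, and each of these numbers lies between $w(b)$ and $w(b)+8qm\le2w(b)$.
\hfill$\Box$

\paragraph{Proof of Lemma~\ref{lem:links}.}
Create $K$ \emph{requests} for each pair $(v,g)$ with $v\in V(H)$ and $g\in\{1,2,3\}$. A \emph{candidate} is a request, for $(v,g)$ say, together with a link that starts at $v$, has color in group $g$, and has interior disjoint from $Z_v$. Two candidates are adjacent in $\Gamma$ if their links share an edge, or have the same color and a common end. We need an independent set of $\Gamma$ containing one candidate for each request.

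Let $I$ be a set of $s\ge1$ requests and $Y$ a set of at most $2s$ candidates. We show that some request in $I$ has a candidate with no neighbor in $Y$. Taking $Y$ empty then shows that every request has a candidate, and Theorem~\ref{thm:AB}, for the partition matroid defined by the requests, gives the result.

Some group $g$ occurs in at least $s/3$ requests of $I$. Let $S$ be the set of vertices of these requests, so that $|S|\ge s/(3K)$. Some color $c$ in group $g$ is used by at most $8s/q$ members of $Y$. Let $F$ be the set of ends of those members, and let $E_0$ be the set of edges used by all members of $Y$. Then
\begin{equation}\label{eq:sizes}
|F|\le16s/q,\qquad |E_0|\le2s(\ell+2)\le6s\ell .
\end{equation}
Call an edge \emph{free} if it is not in $E_0$. It suffices to find a link of color $c$ that uses only free edges, starts at some $v\in S$, has both ends outside $F$, and has interior disjoint from $Z_v$.

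Let $W$ be the set of vertices of color $c$, and write $w(N)=\sum_{x\in N}w(x)$. Let $N_0$ consist of those $x\in W\cap B$ for which at least half of the incident edges lie in $E_0$ or lead to $F$. Each $x$ has degree at least $qw(x)$, and each vertex of $A$ has at most $2m$ neighbors in $W$. So
\begin{equation}\label{eq:N0}
\tfrac q2\,w(N_0)\le|E_0|+2m|F| .
\end{equation}
Starting from $W-N_0$, repeatedly delete a vertex with fewer than $m/4$ free edges to the remaining vertices. Let $N_1$ be the set of deleted vertices, and put $N=N_0\cup N_1$ and $W'=W-N$.

Each $x\in N_1$ has at least $w(x)$ edges to $W$. Such an edge lies in $E_0$, or leads to $N_0$, or is one of the at most $m|N_1|/4$ free edges removed during the deletions. Counting from both ends where necessary,
\[
w(N_1)\le2|E_0|+2w(N_0)+\tfrac m2|N_1|\le2|E_0|+2w(N_0)+\tfrac12w(N_1).
\]
Hence $w(N)\le4|E_0|+5w(N_0)$. By (\ref{eq:N0}), the sum of the degrees in $H$ of the vertices of $N$ is at most
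\[
2q\,w(N)\le(8q+20)|E_0|+40m|F| .
\]

Call a vertex of $H$ \emph{poor} if it has fewer than $m/2$ free edges to $W'$. A poor vertex has at least $m$ edges to $W$, so more than $m/2$ of its edges lie in $E_0$ or lead to $N$. The number of poor vertices is therefore at most
\[
\frac2m\Bigl(2|E_0|+(8q+20)|E_0|+40m|F|\Bigr)\le\frac{18q|E_0|}{m}+80|F| .
\]
By (\ref{eq:sizes}), the number of vertices that are poor or lie in $F$ is at most
\[
\frac{108q\ell s}{m}+\frac{1296s}{q}=\frac{1728s}{2^{27}}<\frac{s}{3K}.
\]
So some $v\in S$ is neither poor nor in $F$.

Grow a path from $v$ along free edges, with all later vertices in $W'-Z_v$. At every step there are at least $m/4>|Z_v|+\ell+2$ free edges to $W'$, so the path can be continued. Since $H$ is bipartite, we can stop after $\ell$ or $\ell+1$ steps at a vertex $x\in W'\cap B$. As $x\notin N_0$, it has more than $qm/2$ free edges to vertices outside $F$. One of them leads to a vertex not yet on the path. Adding this edge gives the required link.
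\hfill$\Box$

\paragraph{Proof of Lemma~\ref{lem:forest}.}
Call the edges of the arborescences \emph{tree edges}. A \emph{candidate} is a path of length $2\ell$ with at most two tree edges. We prove the following claim.
\begin{quote}
Suppose $V$ is partitioned into $s+2$ nonempty parts, where $s\ge1$, and $Y$ is a set of at most $2s$ candidates. Then some candidate has its ends in different parts and shares no edge with any member of $Y$.
\end{quote}

First we deduce the lemma. Regard each candidate as an edge joining its ends. The claim with $Y$ empty shows that the resulting multigraph on $V$ has at most two components. Truncate its graphic matroid to rank $\rho=|V|-2$. A proper flat of rank $\rho-s$ partitions $V$ into $s+2$ components, and the candidates outside the flat are those joining different components. Let two candidates be adjacent in $\Gamma$ when they share an edge. The claim gives the hypothesis of Theorem~\ref{thm:AB}, and an independent base is the required family.

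Now suppose the claim fails. Call an edge \emph{free} if no member of $Y$ uses it. At most $4s\ell$ edges are not free, and at most $4s$ of these are tree edges. Every candidate made of free edges has both ends in the same part.

In the graph of free edges of $J$, repeatedly delete a vertex of degree less than $6\ell$. Let $N$ be the set of deleted vertices and $J'$ the remaining graph. Call the vertices of $J'$ \emph{live}. Summing the $J$-degrees over $N$ gives $C\ell|N|\le8s\ell+12\ell|N|$, so
\begin{equation}\label{eq:dead}
|N|<s/27 .
\end{equation}
Since $J'$ has minimum degree at least $6\ell$, a path can be extended greedily in $J'$ from a live end until its length is $2\ell$. We can also avoid two prescribed vertices while doing so.

Write $\pi(v)$ for the part containing $v$. Suppose $x$ and $y$ are neighbors of $z$ in $J'$. Take a path of length $2\ell-1$ from $z$ in $J'$ that avoids $x$ and $y$. Adding $xz$ or $yz$ to it gives a candidate of free edges, so $\pi(x)=\pi(y)$. Thus all the $J'$-neighbors of a live vertex $z$ lie in one part, which we call $\pi'(z)$. Along any walk in $J'$ from $z$, the parts alternate between $\pi(z)$ and $\pi'(z)$.

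Divide the live vertices into \emph{classes} according to the set $\{\pi(v),\pi'(v)\}$. We need two facts about distinct live vertices $u$ and $v$.
\begin{enumerate}
\item[(a)] \emph{If $uv$ is a free tree edge, then $u$ and $v$ are in the same class.} Extending the edge by $2\ell-1$ steps at $v$ gives $\pi(u)=\pi'(v)$. By symmetry $\pi(v)=\pi'(u)$.
\item[(b)] \emph{If $ux$ and $xv$ are free tree edges with $x\in N$, then $u$ and $v$ are in the same class.} Extending the path $uxv$ by $2\ell-2$ steps at $v$ gives $\pi(u)=\pi(v)$. Extending it by one step at $u$ and $2\ell-3$ steps at $v$ gives $\pi'(u)=\pi'(v)$.
\end{enumerate}

At least $s+2-|N|$ parts contain live vertices, and each class meets at most two parts. So at least $(s-|N|)/2$ classes do not contain the root. Each of these is entered by an edge of each of the nine arborescences.

By (a), a free tree edge entering a class comes from $N$. By (b), each vertex of $N$ sends free tree edges to at most one class. Hence at least $(s-3|N|)/2$ classes are each entered by nine or more tree edges, none of them free. It follows that
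\[
\tfrac92\,(s-3|N|)\le4s,
\]
that is, $s\le27|N|$. This contradicts (\ref{eq:dead}).
\hfill$\Box$

\section*{References}
{\small
\begin{list}{}{\leftmargin=1.5em \itemindent=-1.5em \itemsep=0pt}
\item Aharoni, R., E. Berger (2006). The intersection of a matroid and a simplicial complex. \emph{Trans. Amer. Math. Soc.} 358, 4895--4917.
\item Alpern, S., T. Bui, T. Lidbetter, K. Papadaki (2022). Continuous patrolling games. \emph{Oper. Res.} 70. arXiv:2008.07369.
\item Bar\'at, J., C. Thomassen (2006). Claw-decompositions and Tutte-orientations. \emph{J. Graph Theory} 52, 135--146.
\item Beck, J., T. Fiala (1981). ``Integer-making'' theorems. \emph{Discrete Appl. Math.} 3, 1--8.
\item Bensmail, J., A. Harutyunyan, T.-N. Le, M. Merker, S. Thomass\'e (2017). A proof of the Bar\'at--Thomassen conjecture. \emph{J. Combin. Theory Ser. B} 124, 39--55.
\item Bensmail, J., A. Harutyunyan, T.-N. Le, S. Thomass\'e (2019). Edge-partitioning a graph into paths: beyond the Bar\'at--Thomassen conjecture. \emph{Combinatorica} 39. arXiv:1507.08208.
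\item Botler, F., G. O. Mota, M. T. I. Oshiro, Y. Wakabayashi (2017). Decomposing highly edge-connected graphs into paths of any given length. \emph{J. Combin. Theory Ser. B} 122. arXiv:1509.06393.
\item Buci\'c, M., R. Montgomery (2024). Towards the Erd\H{o}s--Gallai cycle decomposition conjecture. \emph{Adv. Math.} 437.
\item Edmonds, J. (1973). Edge-disjoint branchings. In \emph{Combinatorial Algorithms}, 91--96.
\item H\"aggkvist, R. (1989). Decompositions of complete bipartite graphs. In \emph{Surveys in Combinatorics, 1989}. Cambridge University Press.
\item Haxell, P. E. (1995). A condition for matchability in hypergraphs. \emph{Graphs Combin.} 11, 245--248.
\item Jackson, B. (1993). On circuit covers, circuit decompositions and Euler tours of graphs. In \emph{Surveys in Combinatorics, 1993}. Cambridge University Press.
\item Jimbo, S., Y. Inui, K. Hashiguchi (1999). On the intervals between identical points on Eulerian trails (in Japanese). \emph{RIMS K\^oky\^uroku} 1106.
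\item Klimo\v{s}ov\'a, T., S. Thomass\'e (2019). Edge-partitioning 3-edge-connected graphs into paths. arXiv:1907.11600.
\item Kotzig, A. (1968). Moves without forbidden transitions in a graph. \emph{Mat. \v{C}asopis} 18, 76--80.
\item Le, T.-N. (2019). Locally self-avoiding Eulerian tours. \emph{J. Combin. Theory Ser. B} 135. arXiv:1611.07486.
\item Lov\'asz, L. (1968). On covering of graphs. In \emph{Theory of Graphs (Tihany, 1966)}, 231--236.
\item Meshulam, R. (2003). Domination numbers and homology. \emph{J. Combin. Theory Ser. A} 102, 321--330.
\item Montgomery, R., A. M\"uyesser, A. Pokrovskiy, B. Sudakov (2025). Approximate path decompositions of regular graphs. \emph{J. London Math. Soc.}
\item Nash-Williams, C. St. J. A. (1960). On orientations, connectivity and odd-vertex-pairings in finite graphs. \emph{Canad. J. Math.} 12, 555--567.
\end{list}}

\end{document}
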